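\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{teo}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\lr}{\longrightarrow}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Standard isotrivial fibrations]{Standard isotrivial fibrations with $p_g=q=1$:\\ an elementary classification}
\author{Claude}
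\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J29 (primary), 14H37}
\keywords{Surfaces of general type, isotrivial fibrations, automorphisms of curves}

\begin{document}

\begin{abstract}
Polizzi classified the surfaces of general type with $p_g=q=1$ that are minimal desingularizations of a singular quotient $(C\times F)/G$ with only rational double points. His proof goes through the lists of group actions in genus $2$, $3$ and $4$, with the help of a computer. We give a short proof that needs neither the lists nor a computer. It recovers $G$ from one irreducible summand of $H^0(F,K_F)$.
\end{abstract}

\maketitle

\section{Introduction}

Quotients of products of curves are one of the main sources of surfaces of general type with $p_g=q=1$. Let a finite group $G$ act faithfully on each of two curves $C$ and $F$, and diagonally on their product. The minimal desingularization $S$ of $T=(C\times F)/G$ is called a \emph{standard isotrivial fibration}, and a \emph{quasi-bundle} when $T$ is smooth \cite{Se96}. Quotient singularities are rational, so $q(S)=g(C/G)+g(F/G)$. When $q(S)=1$ we always name the curves so that $E:=C/G$ is elliptic and $F/G\cong\mP^1$; then $F$ is the Albanese fibre. Our purpose is to give a simpler proof of the following result of Polizzi \cite{Pol09}.

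\begin{teo}
Let $S\lr T=(C\times F)/G$ be a standard isotrivial fibration of general type with $p_g=q=1$. Suppose that it is not a quasi-bundle and that every singularity of $T$ is a rational double point \emph{(RDP)}. Then $S$ is minimal, $K_S^2$ is even, and the singular locus of $T$ consists of $8-K_S^2$ nodes. The quadruple $(K_S^2,g(F),g(C),G)$ is one of the $28$ below, and each of them occurs.
\end{teo}

\begin{center}\small
\begin{tabular}[t]{|c|c|c|c|}
\hline
$K_S^2$&$g(F)$&$g(C)$&$G$\\ \hline\hline
6&3&10&$\SL_2(\mF_3)$\\
6&3&13&$\mZ_2\ltimes(\mZ_2\times\mZ_8)$\\
6&3&13&$\mZ_2\ltimes D_{2,8,5}$\\
6&3&19&$G(48,33)$\\
6&3&19&$\mZ_3\ltimes\mZ_4^2$\\
6&3&64&$\PSL_2(\mF_7)$\\ \hline
6&4&3&$D_4$\\
6&4&4&$A_4$\\
6&4&7&$D_{2,12,7}$\\
6&4&10&$\mZ_3\times A_4$\\
6&4&19&$D_4\ltimes\mZ_3^2$\\
6&4&31&$S_5$\\ \hline
2&2&3&$Q_8$\\
2&2&3&$D_4$\\ \hline
\end{tabular}\qquad
\begin{tabular}[t]{|c|c|c|c|}
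\hline
$K_S^2$&$g(F)$&$g(C)$&$G$\\ \hline\hline
4&2&3&$\mZ_2\times\mZ_2$\\
4&2&4&$\mZ_6$\\
4&2&4&$S_3$\\
4&2&5&$D_4$\\
4&2&7&$\mZ_2\times\mZ_6$\\
4&2&7&$D_6$\\
4&2&9&$D_{2,8,3}$\\
4&2&13&$\mZ_2\ltimes(\mZ_2^2\times\mZ_3)$\\
4&2&25&$\GL_2(\mF_3)$\\ \hline
4&3&3&$D_4$\\
4&3&4&$A_4$\\
4&3&5&$D_{2,8,5}$\\
4&3&5&$D_{4,4,-1}$\\
4&3&7&$\mZ_2\times A_4$\\ \hline
\end{tabular}
\end{center}
\medskip

The proof in \cite{Pol09} is the only one we know of. Its numerical part uses Miyaoka's bound, a Diophantine equation in eleven unknowns, and the classification of surfaces with $p_g=q=1$ and $K^2=2,3$. It then takes $72$ cases from the lists of group actions in genus $2$, $3$, $4$ (see \cite{Br91}, \cite{Ki03}) and discards or realizes them, partly by means of GAP4. The sequel \cite{MP10}, which allows worse singularities, follows the same method. The analogous classification for $p_g=0$ in \cite{BCGP12} is a computer search.

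None of these inputs is used here. A short count shows that $C\lr E$ has one or two branch points. If there are two, then $g(F)=2$ and the problem concerns six points on a line. If there is one, then $G=\gen{a,b}$, and the fixed space of $c=[a,b]$ in $H^0(F,K_F)$ has codimension $2$. Now $c$ has determinant $1$ in every representation, so each irreducible summand of dimension $>1$ contributes at least $2$ to this codimension. Hence there is \emph{exactly one} such summand $V$, and its dimension tells us where to look for $G$. If $\dim V=2$, we divide $F$ by a central involution. If $\dim V=3$, then $V$ is monomial or $G=\PSL_2(\mF_7)$. If $\dim V=4$, then $G$ acts on a smooth quadric. The groups are thus produced directly, and the non-generation checks of \cite{Pol09} shrink to one lemma of linear algebra.

Several ingredients are due to others. The set-up and the formulae for the invariants come from \cite{Se96} and \cite{Pol09}, as do several of the generating vectors in Section \ref{sec:existence}. Lemma \ref{integer} is a special case of the self-intersection formula for fibre components in \cite{Pol10}, and the reduction to nodes has a counterpart in \cite{BCGP12}. Section \ref{sec:two} follows Bolza's approach to genus $2$ \cite{Bo87}. It is classical to study automorphisms through their action on differentials (see \cite{KK90}) and, in genus $4$, on the canonical quadric. Lemma \ref{key} is a group-theoretic analogue of the Catanese--Ciliberto splitting of the direct image of $\omega_S$ under the Albanese map \cite{CC91}. We prove everything that we need from these sources.

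Section \ref{sec:background} states the textbook facts that we assume and proves the non-generation lemma. Section \ref{sec:data} finds the singularities of $T$ and translates the problem into one about $F$. Sections \ref{sec:two} and \ref{sec:one} determine the groups for two branch points and for one. Section \ref{sec:existence} completes the constructions.

\medskip
\noindent\textbf{Notations and conventions.} We work over $\mC$, and curves are smooth, connected and projective. We put $\omega=e^{2\pi i/3}$ and $[a,b]=aba^{-1}b^{-1}$. We write $G'$ and $Z(G)$ for the derived subgroup and the centre, and compose permutations from right to left. The groups are named as in \cite{Pol09}, and are the following.
\begin{itemize}
\item $D_{p,q,r}=\gen{x,y\mid x^p=y^q=1,\ xyx^{-1}=y^r}$ and $D_k=D_{2,k,-1}$. Thus $D_2\cong\mZ_2^2$ and $D_{2,12,7}\cong\mZ_3\times D_4$.
\item $\mZ_2\ltimes(\mZ_2^2\times\mZ_3)$ is generated by $x,y$ and a central involution $\tau$, with $x^2=y^6=1$ and $xyx^{-1}=y^{-1}\tau$.
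\item $H_e=\gen{x,y,z\mid x^2=y^2=z^8=1,\ [x,y]=[y,z]=z^{4e},\ xzx^{-1}=yz^3}$ for $e=0,1$. These are the groups $H_0=\mZ_2\ltimes(\mZ_2\times\mZ_8)$ and $H_1=\mZ_2\ltimes D_{2,8,5}$ of order $32$.
\item $G(48,33)$ is the central product $\gen{i}\cdot\SL_2(\mF_3)\subset\GL_2(\mF_9)$, where $i^2=-1$.
\item $\Gamma_n$ is the group of maps $\xi\mapsto\omega^k\xi+\eta$ of $\mZ[\omega]/(n)$. Thus $\Gamma_2\cong A_4$ and $\Gamma_4=\mZ_3\ltimes\mZ_4^2$.
\item In $D_4\ltimes\mZ_3^2$ the action is by the eight signed permutation matrices. This group is the stabilizer in $S_6$ of the partition $123\,|\,456$.
\end{itemize}

\section{Algebraic background}\label{sec:background}

Let a finite group $H$ act faithfully on a curve $X$. We use the following classical facts; general references are \cite{FK92} and \cite{Mi95}.

\smallskip
\textbf{(A)} Stabilizers are cyclic and act faithfully on the tangent line. If $X/H$ has genus $h$, and the branching indices (the \emph{signature}) are $(m_1,\dots,m_r)$, then
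\begin{equation}\label{RH}
2g(X)-2-|H|(2h-2)=|H|\sum_{j=1}^r\Big(1-\frac1{m_j}\Big)=\sum_{1\ne u\in H}|\mathrm{Fix}(u)|.
\end{equation}
The cover has a \emph{generating vector}: generators $(\ell_1,\dots,\ell_r;a_1,b_1,\dots,a_h,b_h)$ of $H$ with $\prod\ell_j\prod[a_k,b_k]=1$. Here $\ell_j$ has order $m_j$ and acts as $e^{2\pi i/m_j}$ on the tangent line at some point over the $j$-th branch point. By Riemann's existence theorem, all generators satisfying this relation, with $\ell_j\neq1$, arise from a cover. If $H$ is abelian then $\prod\ell_j=1$, so $r\neq1$.

\smallskip
\textbf{(B)} We have $\dim H^0(X,K_X)^H=g(X/H)$. Suppose $g(X)\ge2$. Then $|H|\le84(g(X)-1)$. The only nontrivial automorphism that can act on $H^0(X,K_X)$ as a scalar is the hyperelliptic involution, which acts as $-1$. In particular the representation is faithful.

\smallskip
\textbf{(C)} If $X=\mP^1$, then $H$ is $\mZ_k$, $D_k$ ($k\geq 2$), $A_4$, $S_4$ or $A_5$. The non-free orbits have lengths $(1,1)$, $(k,k,2)$, $(6,4,4)$, $(12,8,6)$, $(30,20,12)$, respectively. In the noncyclic cases $H$ is the triangle group $\gen{x,y\mid x^{m_1}=y^{m_2}=(xy)^{m_3}=1}$ of its signature.

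\smallskip
\textbf{(D)} If $g(X)=1$ and $X/H\cong\mP^1$, then $H=\mu_m\ltimes\Lambda$. Here $\Lambda$ consists of translations, and $\mu_m$ is a cyclic group of order $m=2,3,4$ or $6$ fixing a suitable origin. The signature is $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$, and the subgroup of $X$ fixed by $\mu_m$ has order $4,3,2,1$, respectively.

\smallskip
From group theory we use basic representation theory, the isomorphisms $\Aut(Q_8)\cong S_4$ and $\Aut(A_5)\cong S_5$, and the fact that the nonabelian simple groups of order $\le168$ are $A_5\cong\SL_2(\mF_4)$ and $\PSL_2(\mF_7)\cong\SL_3(\mF_2)$.

\begin{remark}\label{lift}
Let $\tau\in H$ be a central involution, $\bar H=H/\gen\tau$, and $B$ the branch set of $X\lr X/\gen\tau$. The stabilizer of $p\in X$ maps onto the stabilizer of its image $\bar p$. The kernel is $\gen\tau$ if $\bar p\in B$, and is trivial otherwise. So the branching indices of $H$ are those of $\bar H$, doubled at the orbits in $B$. An involution of $\bar H$ that fixes a point outside $B$ lifts to two involutions. One that fixes a point of $B$ lifts to two elements with square $\tau$, because stabilizers are cyclic.
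\end{remark}

The next lemma comes from the theorem of Laffey and Guralnick on commutators of rank one \cite{La78}, \cite{Gu79}. We include the known short argument (cf.\ \cite{CLR81}).

\begin{lemma}\label{nongen}
Neither $A_5$ nor $\PSL_2(\mF_7)$ is generated by two elements whose commutator has order $2$.
\end{lemma}
\begin{proof}
View the group as $\SL_2(\mF_4)$ or $\SL_3(\mF_2)$; its natural representation is irreducible over $\overline{\mF}_2$. Suppose that $c=[a,b]$ has order $2$. Then $(c-1)^2=0$, so $M=ab-ba=(c-1)ba$ has rank one. Let $\lambda$ be an eigenvalue of $a$ and put $a_0=a-\lambda\ne0$, so that $M=a_0b-ba_0$. If $M$ vanishes on $\ker a_0$, then $b$ preserves $\ker a_0$. Otherwise the image of $M$ is spanned by $Mv=a_0bv$ for some $v\in\ker a_0$, and $ba_0=a_0b-M$ shows that $b$ preserves the image of $a_0$. In both cases $\gen{a,b}$ is reducible.
\end{proof}

\section{Standard isotrivial fibrations with $p_g=q=1$. Building data}\label{sec:data}

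If $S$ is of general type, then $C$ and $F$ have genus at least $2$. So from now on $G$ acts faithfully on a curve $F$ of genus $g\ge2$ with $F/G\cong\mP^1$, and $C\lr E$ is a $G$-cover of an elliptic curve with generating vector $(\ell_1,\dots,\ell_s;a,b)$, $s\ge1$. Let $n_j$ be the order of $\ell_j$.

Only finitely many points of $C\times F$ have a nontrivial stabilizer, and their images are the singular points of $T$. For such a singular point $P$, let $d_P$ be the order of the stabilizer. The reduced fibre of $T\lr E$ over the $j$-th branch point is $F/\gen{\ell_j}$. The singular points of $T$ on it are the branch points of $F\lr F/\gen{\ell_j}$, and the $d_P$ are the branching indices. Recall that $P$ is an RDP exactly when the stabilizer acts on the tangent plane with determinant $1$. It is then resolved by a chain of $d_P-1$ rational curves, and it is a node if $d_P=2$.

\begin{proposition}\label{invariants}
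If $T$ has only RDPs, then $S$ is minimal of general type, and
\begin{gather}
K_S^2=\frac{8(g(C)-1)(g-1)}{|G|}=4(g-1)\sum_{j=1}^s\Big(1-\frac1{n_j}\Big),\label{K2}\\
12\chi(\mO_S)=\frac32K_S^2+\sum_P\Big(d_P-\frac1{d_P}\Big).\label{chi}
\end{gather}
\end{proposition}
\begin{proof}
Both $K_S$ and the ample divisor $K_{C\times F}$ are pullbacks of $K_T$. So $K_S$ is nef and big, and \eqref{K2} follows with \eqref{RH}. The smooth locus of $T$ has Euler number $e(C\times F)/|G|-\sum1/d_P=K_S^2/2-\sum1/d_P$, and the chain over $P$ has Euler number $d_P$. Noether's formula gives \eqref{chi}.
\end{proof}

\begin{lemma}\label{integer}
If $T$ has only RDPs, then $\sum1/d_P$, taken over any fibre of $T\lr E$, is an integer.
\end{lemma}
\begin{proof}
By the determinant condition, the local monodromy of $F\lr F/\gen{\ell_j}$ at $P$ is $\ell_j^{-n_j/d_P}$. The product of these elements is $1$ by (A).
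\end{proof}

\begin{proposition}\label{structure}
The surface $T$ is singular, has only RDPs and satisfies $p_g(S)=1$ if and only if one of the following holds.
\begin{itemize}
\item[(I)] $s=1$; the order $n$ of $c=[a,b]$ satisfies $(g,n)=(2,2)$, $(3,2)$, $(4,2)$ or $(3,4)$; and $F/\gen c$ has genus $g-2$. Then $K_S^2=2,4,6,6$, respectively.
\item[(II)] $s=2$, $g=2$, and $\ell_1,\ell_2$ are non-hyperelliptic involutions of $F$. Then $K_S^2=4$.
\end{itemize}
In all these cases the singularities of $T$ are $8-K_S^2$ nodes.
\end{proposition}
\begin{proof}
Suppose that $T$ is singular with only RDPs, and $p_g(S)=1$. Then $\chi(\mO_S)=1$, so
\[
\Delta:=\sum_P\Big(d_P-\frac1{d_P}\Big)=\frac32(8-K_S^2).
\]
This is a positive integer by Lemma \ref{integer}, hence $K_S^2\in\{2,4,6\}$. If $K_S^2=2$, then \eqref{K2} forces $s=1$ and $n_1=2$, so all $d_P=2$. Otherwise $\Delta\le6$. By Lemma \ref{integer}, a fibre containing a point with $d_P\ge3$ would contain at least three singular points, two of them with $d_P\ge3$. This would give $\Delta\ge\frac83+\frac83+\frac32>6$. So all singularities are nodes, and there are $8-K_S^2$ of them.

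Let $t_j$ be the number of nodes on the $j$-th fibre; it is even by Lemma \ref{integer}. If $h_j$ is the genus of $F/\gen{\ell_j}$, then \eqref{RH} reads
\begin{equation}\label{fibre}
2g-2=n_j(2h_j-2+t_j/2).
\end{equation}
If $g=2$, this gives $n_j=2$ and $t_j=6-4h_j\in\{2,6\}$. Hence $K_S^2=2s$ and $\sum t_j=8-2s$. So either $s=1$ and $h_1=0$, or $s=2$ and $h_1=h_2=1$. If $g\ge3$, then \eqref{K2} gives $\sum(1-1/n_j)\le3/4$. So $s=1$, $\ell_1=c^{-1}$, and $(g,n,K_S^2)$ is $(3,2,4)$, $(4,2,6)$ or $(3,4,6)$. In each case \eqref{fibre}, with $t_1=8-K_S^2$, gives $h_1=g-2$.

Conversely, apply \eqref{RH} to the covers $F\lr F/\gen{\ell_j}$. All branching indices turn out to be $2$. The number of nodes is $10-2g$ in case (I) with $n=2$, it is $2$ in case (I) with $n=4$, and it is $4$ in case (II). By \eqref{K2} it always equals $8-K_S^2$, so \eqref{chi} gives $\chi(\mO_S)=1$ and $p_g(S)=q(S)=1$.
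\end{proof}

\section{Standard isotrivial fibrations with $p_g=q=1$. Two branch points}\label{sec:two}

\begin{proposition}\label{genus2}
The groups of automorphisms of genus $2$ curves that have rational quotient and contain a non-hyperelliptic involution are exactly
\[
\mZ_2^2,\quad \mZ_6,\quad \mZ_2\times\mZ_6,\quad S_3,\quad D_6,\quad D_4,\quad D_{2,8,3},\quad \mZ_2\ltimes(\mZ_2^2\times\mZ_3),\quad \GL_2(\mF_3).
\]
Each is generated by a non-hyperelliptic involution $x$ and one further element $y$.
\end{proposition}
\begin{proof}
Let $G$ be such a group, $\tau$ the hyperelliptic involution, and $B\subset\mP^1$ its six branch points. Put $\hat G=G\gen\tau$ and $\bar G=\hat G/\gen\tau\subset\PGL_2(\mC)$. By Remark \ref{lift}, $G$ contains a non-hyperelliptic involution if and only if some involution of $\bar G$ has no fixed point in $B$.

Write $6$ as a sum of the orbit lengths in (C). The condition just found forces a cyclic $\bar G$ to have even order and to act freely on $B$. It also removes the partitions $2+2+2$ for $D_2$, $3+3$ for $D_3$, and $6$ for $A_4$. There remain
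\[
\begin{array}{c|ccc|cccc}
\bar G&\mZ_2&\mZ_6&D_3&D_2&D_4&D_6&S_4\\ \hline
B&2+2+2&6&6&2+4&2+4&6&6
\end{array}
\]
All seven occur, since an automorphism of $(\mP^1,B)$ lifts to the double cover branched along $B$.

In the first three cases $\bar G$ has a subgroup of index $2$ and of order $1$ or $3$. This lifts isomorphically to a normal subgroup $N$ of $\hat G$, contained in $G$. If $x\in G$ is a non-hyperelliptic involution, then $N\gen x\cong\bar G$, and $G$ is $N\gen x$ or $N\gen x\times\gen\tau$. The group $G=\gen x$ has elliptic quotient and is discarded. In the other cases the quotient is rational, because $G$ contains $\tau$ or an element of order $3$ with four fixed points. This gives the first five groups, with $y$ a generator of $N$ or of $N\times\gen\tau$.

In the last four cases some involution of $\bar G$ fixes a point of $B$. So $\tau$ is a square in $G$, and $G=\hat G$. For $\bar G=D_2$, let $x$ and $xy$ lift the two involutions that act freely on $B$. For $\bar G=D_4,D_6,S_4$ the signature of $G$ is $(2,8,4)$, $(2,6,4)$, $(2,3,8)$, and we let $(x,y,(xy)^{-1})$ be a generating vector. By Remark \ref{lift}, $x^2=1$ and, respectively,
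\[
y^2=\tau,\ (xy)^2=1;\qquad y^4=(xy)^2=\tau;\qquad y^6=1,\ (xy)^2=\tau;\qquad y^3=1,\ (xy)^4=\tau .
\]
With $\tau$ central and $\tau^2=1$, these relations define a group of order at most $2|\bar G|$ by (C), so they present $G$. The first three groups are $D_4$, $D_{2,8,3}$ and $\mZ_2\ltimes(\mZ_2^2\times\mZ_3)$. The last is $\GL_2(\mF_3)$, whose generators $x=\mat0110$, $y=\mat1101$ satisfy the relations with $\tau=-1$.
\end{proof}

\begin{corollary}\label{caseII}
The groups occurring in case \emph{(II)} are exactly these nine.
\end{corollary}
\begin{proof}
They are the only candidates, and each is realized by the vector $(x,x;y,1)$ for $C$.
\end{proof}

\section{Standard isotrivial fibrations with $p_g=q=1$. One branch point}\label{sec:one}

In this section we are in case (I). Thus $G=\gen{a,b}$, and $G'$ is generated by the conjugates of $c=[a,b]$. Put $W=H^0(F,K_F)$, and write $W=V\oplus W^{G'}$ as a representation of $G$.

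\begin{lemma}\label{key}
The representation $V$ is irreducible, $2\le\dim V\le g$, and $G'$ embeds in $\SL(V)$. The eigenvalues of $c$ on $V$ are $\zeta,\zeta^{-1},1,\dots,1$, where $\zeta$ has order $n$.
\end{lemma}
\begin{proof}
On each irreducible summand of $V$ the element $c$ is nontrivial and has determinant $1$, so it has at least two eigenvalues $\ne1$. On all of $W$ it has exactly two, since $g(F/\gen c)=g-2$. So there is only one summand. The rest follows because $W$ is faithful.
\end{proof}

\subsection{The case $\dim V=2$}

\begin{proposition}\label{dim2}
If $\dim V=2$, the only possibilities are
\begin{itemize}
\item $(g,n)=(2,2)$ and $G=D_4$ or $Q_8$;
\item $(g,n)=(4,2)$ and $G=D_4$ or $D_{2,12,7}$;
\item $(g,n)=(3,2)$ and $G=D_4$, $D_{4,4,-1}$ or $D_{2,8,5}$;
\item $(g,n)=(3,4)$ and $G=\SL_2(\mF_3)$, $G(48,33)$, $H_0$ or $H_1$.
\end{itemize}
\end{proposition}
\begin{proof}
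The involution $\tau=c^{n/2}$ acts as $-1$ on $V$ and as $1$ on $W^{G'}$, so it is central. The group $\bar G=G/\gen\tau$ acts on the curve $Y=F/\gen\tau$ of genus $g-2$, with rational quotient. It preserves the branch set $B$ of $F\lr Y$, which has $10-2g$ points. Since $G$ is nonabelian, $\bar G$ is not cyclic. Moreover $\bar G$ is abelian if and only if $n=2$.

\smallskip
$\bullet$ \emph{Case $g=2$.} By (C) we have $\bar G=\mZ_2^2$, so $G$ is nonabelian of order $8$.

\smallskip
$\bullet$ \emph{Case $g=4$.} As $c$ is a central involution, $a^2$ and $b^2$ are central and $G/Z(G)\cong\mZ_2^2$. The abelian group $\bar G$ therefore has a quotient, and hence a subgroup, isomorphic to $\mZ_2^2$. So it contains a non-hyperelliptic involution of $Y$, and Proposition \ref{genus2} gives $\bar G=\mZ_2^2$ or $\mZ_2\times\mZ_6$. Being nilpotent, $G$ is $R$ or $\mZ_3\times R$, with $R$ nonabelian of order $8$. The three involutions of $\bar G$ have disjoint fixed sets of at least two points each, whereas $|B|=2$. By Remark \ref{lift}, $R$ contains an involution other than $\tau$, so $R=D_4$.

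\smallskip
For $g=3$ write $\bar G=\mu_m\ltimes\Lambda$ as in (D). The group $\Lambda$ is nontrivial and acts freely on the four points of $B$, so its order is $2$ or $4$.

\smallskip
$\bullet$ \emph{Case $g=3$, $|\Lambda|=2$.} Here $\mu_m$ fixes $\Lambda$ pointwise. So $m\in\{2,4\}$, $\bar G$ is abelian, $n=2$ and $G'=\gen\tau$. If $m=2$, then $|G|=8$ and eight points of $Y$ have a nontrivial stabilizer. One of them lies outside $B$, so $G=D_4$ as before. If $m=4$, then $|G|=16$ and the non-free orbits on $Y$ have lengths $4,2,2$. Thus $B$ is the first of them or the union of the other two. Accordingly, the first two entries $u,v$ of a generating vector for $F$ satisfy
\[
u^2=\tau,\ v^4=1\qquad\text{or}\qquad u^2=1,\ v^4=\tau.
\]
They generate $G$, so $[u,v]=\tau$. Hence $G=D_{4,4,-1}$ or $D_{2,8,5}$.

\smallskip
$\bullet$ \emph{Case $g=3$, $|\Lambda|=4$.} Now $B$ is a single $\Lambda$-orbit. The preimage $R\subset G$ of $\Lambda$ is the group of the cover $F\lr Y/\Lambda$, which has exactly one branch point. So $R$ is nonabelian of order $8$ by (A), and $\Lambda\cong\mZ_2^2$ is the $2$-torsion of $Y$. We cannot have $m=2$, since $\mZ_2^3$ is not generated by two elements. Hence $\mu_m$ acts nontrivially on $\Lambda$ by (D), and $n=4$.

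Let $m=3$ or $6$. The stabilizer $\gen z$ of a point of $F$ over $B$ has order $2m$; moreover $z^m=\tau$ and $G=R\gen z$. By (D), $z$ permutes the three nonzero elements of $\Lambda$ cyclically. So $R=Q_8$, and the image of $z$ in $\Aut(Q_8)\cong S_4$ has order $3$. Thus $z^3$ is central and $R\gen{z^4}=\mZ_3\ltimes Q_8\cong\SL_2(\mF_3)$. For $m=3$ this is all of $G$. For $m=6$ we adjoin the central square root $z^3$ of $\tau$, and obtain $G(48,33)$.

Let $m=4$. Then $|G|=32$ and the signature of $G$ is $(2,8,4)$. So $G=\gen{x,z}$ with $x^2=(xz)^4=1$ and $z^4=\tau$. Put $y=(xz)^2\tau$; then $y^2=1$ and $xzx^{-1}=yz^3$. The derived subgroup $(1-i)\Lambda$ of $\bar G$ has order $2$, so all squares in $\bar G$ are central. Hence $[x,y]$ and $[y,z]$ lie in $\gen\tau$. They are equal, because $y$ commutes with $xz$. These are the relations of $H_0$ or $H_1$.
\end{proof}

\subsection{The case $\dim V=3$}

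\begin{lemma}\label{monomial}
Suppose that $V$ is the direct sum of three lines permuted by $G$. Then $G=A\ltimes G'$, where $A$ is abelian and has a subgroup $A_0\subset Z(G)$ of index $3$. If $A$ has no element of order $9$, then $G\cong A_0\times\Gamma_n$.
\end{lemma}
\begin{proof}
The element $c$ induces an even permutation of the lines, of order dividing $4$, so it preserves each of them. The image of $G$ in $S_3$ is therefore abelian and transitive, hence of order $3$. Choose $\sigma\in G$ with nontrivial image. The conjugates of $c$ lie in the group $M\cong\mZ_n^2$ of diagonal matrices of determinant $1$ and order dividing $n$. By Lemma \ref{key}, $c$ and $\sigma c\sigma^{-1}$ generate $M$. So $G'=M\cong\mZ[\omega]/(n)$, with $\sigma$ acting as $\omega$.

Let $A$ be the centralizer of $\sigma$. It meets $G'$ trivially, since $n$ is prime to $3$. Its index is at most $|G'|$, since the conjugates of $\sigma$ lie in $\sigma G'$. So $A$ is a complement of $G'$, and it is abelian. The elements of $A$ that are diagonal on $V$ form a subgroup $A_0$ of index $3$, which commutes with $A$ and with $G'$. If $A$ has no element of order $9$, then $A=A_0\times\mZ_3$, and the last claim follows.
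\end{proof}

\begin{proposition}\label{dim3}
If $\dim V=3$, the only possibilities are
\begin{itemize}
\item $(g,n)=(3,2)$ and $G=A_4$ or $\mZ_2\times A_4$;
\item $(g,n)=(3,4)$ and $G=\Gamma_4$ or $\PSL_2(\mF_7)$;
\item $(g,n)=(4,2)$ and $G=A_4$ or $\mZ_3\times A_4$.
\end{itemize}
\end{proposition}
\begin{proof}
$\bullet$ \emph{Case $g=3$.} Here $W=V$. By Schur's lemma and (B), the centre $Z$ of $G$ is trivial or generated by a hyperelliptic involution. The latter has determinant $-1$, so $Z\cap G'=1$. Let $N/Z$ be a minimal normal subgroup of $G/Z$.

Suppose that $N/Z$ is abelian. Then $N'\subset Z\cap G'=1$, so $N$ is abelian, normal and not scalar. Its eigenspaces are permuted transitively by $G$, so they are three lines. Lemma \ref{monomial} applies with $|A_0|\le2$, and gives $G\cong A_0\times\Gamma_n$. If $A_0\ne1$, then $\Gamma_n$ acts faithfully on $F/A_0\cong\mP^1$, so $n=2$ by (C).

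Suppose that $N/Z$ is not abelian. Then it contains a nonabelian simple group. An automorphism of $F$ of order $5$ would have exactly one fixed point by \eqref{RH}, contrary to (A). Since $|G|\le168$, we get $G=\PSL_2(\mF_7)$. Then $n=4$ by Lemma \ref{nongen}.

\smallskip
$\bullet$ \emph{Case $g=4$.} Here $F/G'$ is elliptic, so $\sum_{1\ne u\in G'}|\mathrm{Fix}(u)|=6$ by \eqref{RH}. As $c$ has two fixed points, it has at most three conjugates in $G$. The fixed space of each conjugate in $V$ is a line, and these lines span $V$ by irreducibility. So Lemma \ref{monomial} applies. The abelian group $A\cong G/G'$ has order divisible by $3$, and acts faithfully on $F/G'$ with rational quotient. By (D) it is $\mZ_3$, $\mZ_3^2$ or $\mZ_6$. Thus $G$ is $A_4$, $\mZ_3\times A_4$ or $\mZ_2\times A_4$. In the last case the centralizer $\mZ_2^3$ of $c$ would act on the two fixed points of $c$ with noncyclic stabilizers, which is impossible.
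\end{proof}

\subsection{The case $\dim V=4$}

\begin{proposition}\label{dim4}
If $\dim V=4$, then $(g,n)=(4,2)$ and $G=S_5$ or $D_4\ltimes\mZ_3^2$.
\end{proposition}
\begin{proof}
We have $g=4$, $n=2$, and $W=V$ is irreducible. Suppose that $F$ is hyperelliptic, and let $\bar G$ be the image of $G$ in $\PGL_2(\mC)$. Then $|K_F|$ is the pullback of $|\mO_{\mP^1}(3)|$. A cyclic or dihedral $\bar G$ preserves a pair of points $\{p,p'\}$, hence the pencil spanned by $3p$ and $3p'$; this contradicts irreducibility. By Burnside's theorem $G$ spans $\mathrm{End}(W)$, so $|\bar G|\ge16$ and $\bar G\neq A_4$. Finally, $S_4$ and $A_5$ preserve no set of ten points, by (C). Hence $F$ is not hyperelliptic, and $Z(G)=1$ by (B).

The canonical curve $F\subset\mP^3$ lies on a unique quadric. This quadric is smooth, because the vertex of a cone would be fixed by $G$. So $G$ acts on $\mP^1\times\mP^1$, and $F$ is an invariant curve of bidegree $(3,3)$. Let $G^0\supset G'$ be the subgroup of index at most $2$ that preserves each ruling. Let $N_1,N_2$ be the kernels of its actions on the two factors. The $j$-th projection $F\lr\mP^1$ has degree $3$ and factors through $F/N_j$, so $|N_j|$ divides $3$.

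\smallskip
$\bullet$ \emph{Some $N_j$ is trivial.} Then $G^0$ embeds in $\PGL_2(\mC)$. Being generated by involutions, $G'$ is $\mZ_2$, $D_k$, $S_4$ or $A_5$. Since $Z(G)=1$, it is not $\mZ_2$. For the same reason, if $G'=D_2$ then its three involutions are conjugate in $G$. Each then has two fixed points, and \eqref{RH} gives $g(F/G')=1$, contrary to $W^{G'}=0$. In any group, the derived subgroup centralizes every cyclic normal subgroup. This excludes $G'=D_k$ for $k\ge3$. It also excludes $G'=S_4$, since the quotient of $G$ by the normal four-group would have derived subgroup $D_3$.

So $G'=A_5$, and $G^0=G'$ by (C). By Lemma \ref{nongen}, $G'$ has index $2$ in $G$. Its centralizer is normal of order at most $2$, hence central, hence trivial. Therefore $G\cong\Aut(A_5)\cong S_5$.

\smallskip
$\bullet$ \emph{Both $N_j$ have order $3$.} Then $N=N_1\times N_2$ is normal in $G$, so $W^N=0$ and $F/N\cong\mP^1$. Each $N_j$ fixes two lines of one ruling pointwise. The four lines form a quadrilateral, and the action on its sides gives a homomorphism $G\lr D_4$. The curve $F$ misses the vertices, since $N$ is not cyclic. So it meets each side in exactly one $N$-orbit. An element of $G$ preserving every side thus fixes four points of $F/N$, and lies in $N$. Hence $G/N\subset D_4$. Equality holds, because $c\notin N$ makes $G/N$ nonabelian.

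A Sylow $2$-subgroup of $G$ is therefore a complement $D_4$ of $N$. It preserves $\{N_1,N_2\}$, so it acts on $N$ by signed permutation matrices. This action is faithful: the sides correspond equivariantly to four distinct elements of $N$, namely those fixing a side pointwise and acting as $\omega$ in the normal direction. So $G=D_4\ltimes\mZ_3^2$.
\end{proof}

\section{Standard isotrivial fibrations with $p_g=q=1$. Existence}\label{sec:existence}

The determinant makes the genus condition in (I) almost automatic.

\begin{lemma}\label{automatic}
Let $G=\gen{a,b}$ act faithfully on $F$, and let $c=[a,b]$ have order $n$, with $(g,n)$ as in \emph{(I)}. If $g=4$, assume that $c$ is not a hyperelliptic involution. If $n=4$, assume that $c$ has no fixed point. Then $g(F/\gen c)=g-2$.
\end{lemma}
\begin{proof}
The involution $\tau=c^{n/2}$ has determinant $1$ on $H^0(F,K_F)$, so its $(-1)$-eigenspace has dimension $2$ or $4$. The first assumption excludes $4$, so $g(F/\gen\tau)=g-2$. If $n=4$, then $c$ acts without fixed points on the elliptic curve $F/\gen\tau$, and the quotient is again elliptic.
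\end{proof}

\begin{proposition}\label{exist}
All $19$ possibilities in Propositions \ref{dim2}, \ref{dim3} and \ref{dim4} occur.
\end{proposition}
\begin{proof}
The table gives generators $a,b$ of $G$. We define $C$ by the vector $(c^{-1};a,b)$. We define $F$ by the vector $(a,b,(ab)^{-1})$, unless another one is shown. Here $u=\mat1101$, $v=\mat1011$, $w=\mat0{-1}10$, and $t$ generates the cyclic factor of $\mZ_k\times A_4$.

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$(g,n)$&$G$&$a,\ b$&$c$&vector for $F$&signature\\ \hline\hline
$(2,2)$&$Q_8$&$i,\ j$&$-1$&&$(4,4,4)$\\
&$D_4$&$x,\ y$&$y^2$&$(a,ab,b^2,b)$&$(2,2,2,4)$\\ \hline
$(3,2)$&$D_4$&$x,\ y$&$y^2$&$(a,a,b,b^{-1})$&$(2,2,4,4)$\\
&$D_{4,4,-1}$&$x,\ y$&$y^2$&&$(4,4,4)$\\
&$D_{2,8,5}$&$x,\ y$&$y^4$&&$(2,8,8)$\\
&$A_4$&$(12)(34),\ (123)$&$(13)(24)$&$(a,a,b,b^{-1})$&$(2,2,3,3)$\\
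&$\mZ_2\times A_4$&$(12)(34),\ t(123)$&$(13)(24)$&&$(2,6,6)$\\ \hline
$(4,2)$&$D_4$&$x,\ y$&$y^2$&$(a,a,a,ab,b^{-1})$&$(2,2,2,2,4)$\\
&$D_{2,12,7}$&$x,\ y$&$y^6$&&$(2,12,6)$\\
&$A_4$&$(12)(34),\ (123)$&$(13)(24)$&$(a,b,b,ba)$&$(2,3,3,3)$\\
&$\mZ_3\times A_4$&$t(12)(34),\ (123)$&$(13)(24)$&&$(6,3,3)$\\
&$D_4\ltimes\mZ_3^2$&$(12),\ (14)(2536)$&$(12)(45)$&&$(2,4,6)$\\
&$S_5$&$(125),\ (1234)$&$(12)(35)$&$((12),(12345),(2543))$&$(2,5,4)$\\ \hline
$(3,4)$&$\SL_2(\mF_3)$&$u,\ v^{-1}$&trace $0$&&$(3,3,6)$\\
&$G(48,33)$&$iu,\ v$&trace $0$&&$(12,3,2)$\\
&$H_0$ and $H_1$&$x,\ z$&$yz^2$&&$(2,8,4)$\\
&$\Gamma_4$&$\omega\xi,\ \xi+1$&$\xi+\omega-1$&&$(3,4,3)$\\
&$\PSL_2(\mF_7)$&$w,\ u$&trace $3$&&$(2,7,3)$\\ \hline
\end{tabular}
\end{center}

In each row \eqref{RH} gives the stated genus $g$, and $c$ has order $n$. For the matrix groups, note that a matrix of determinant $1$ and trace $0$ has square $-1$; in the last row this applies to $c^2$. It remains to check the assumptions of Lemma \ref{automatic}.

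Let $g=4$. For $D_4$ and $D_{2,12,7}$ the only stabilizer containing $c$ is $\gen b$, of index $2$, so $c$ has just two fixed points. In the other four groups $c$ is not central. Thus $c$ is never hyperelliptic.

Let $n=4$. We must see that $c$ is not conjugate to a power of $a$, $b$ or $ab$. For $\SL_2(\mF_3)$ and $\PSL_2(\mF_7)$, no such power has order $4$. For $G(48,33)$, those of order $4$ are the scalars $\pm i$. For $H_0$ and $H_1$ they are $z^{\pm2}$ and $(xz)^{\pm1}$; the character $x,y\mapsto-1$, $z\mapsto i$ is nontrivial on these and trivial on $c$. For $\Gamma_4$ their conjugates are the translations by $\pm\omega^k$, and $\omega-1\not\equiv\pm\omega^k\pmod 4$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Minimality is Proposition \ref{invariants}. Proposition \ref{structure} gives the parity of $K_S^2$ and the singularities of $T$, and it reduces the problem to cases (I) and (II). Case (II) yields exactly the nine rows with $(K_S^2,g(F))=(4,2)$, by Corollary \ref{caseII}. Case (I) yields exactly the other nineteen, by Propositions \ref{dim2}, \ref{dim3}, \ref{dim4} and \ref{exist}. The genus of $C$ is read off from \eqref{K2}. None of the surfaces constructed is a quasi-bundle, because quasi-bundles have $K^2=8\chi$.
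\end{proof}

\end{document}
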